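\documentclass[a4paper,11pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\def\E{{\mathbb E}}
\def\P{{\mathbb P}}
\def\Z{{\mathbb Z}}
\def\F{{\mathcal F}}
\def\one{{\mathbf 1}}
\def\negl{O(n^{-\infty})}

\begin{document}
\title{Multitype Contact Process on $\mathbb Z$:\\ Extinction Rate and Interface Tail}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For the symmetric supercritical two-type contact process on $\Z$ with finite range $R>1$, Valesin proved that finitely many $1$'s surrounded by $2$'s die out, and that the size $\rho_t$ of the interface between a half-line of $1$'s and a half-line of $2$'s is tight. We find exact asymptotics for both problems. If $k$ sites carry a $1$ and all others a $2$, the $1$'s are present at time $t$ with probability asymptotic to $k/(\sigma\sqrt{\pi t})$. The law of $\rho_t$ converges in total variation at the optimal rate $t^{-1/2}$, its limit satisfies $\P(\rho_\infty>L)\sim\kappa/L$, and $\E\rho_t\sim\frac\kappa2\log t$. The constant $\kappa>0$ is expressed in terms of the mean number of inversions.
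\end{abstract}

\section{Introduction}

Let $\lambda>0$, and let $p$ be a symmetric probability on $\Z$ with finite range $R=\max\{x:p(x)>0\}$. In the contact process, each individual dies at rate $1$, and an individual at $y$ places a child on an empty site $x$ at rate $\lambda p(x-y)$. Let $\theta$ be the probability that the progeny of a single individual lives forever. It is positive exactly when $\lambda$ exceeds a critical value $\lambda_c$; see \cite{lig99}.

In the two-type process of Neuhauser \cite{neu}, each individual has type $1$ or $2$ and passes it to its children. This is the Markov process $(\xi_t)$ on $\{0,1,2\}^\Z$ with generator
$$\Lambda f(\xi)=\sum_{x:\,\xi(x)\ne0}\big(f(\xi^{x,0})-f(\xi)\big)+\lambda\sum_{x:\,\xi(x)=0}\sum_y p(x-y)\big(f(\xi^{x,\xi(y)})-f(\xi)\big),$$
where $\xi^{x,i}$ is $\xi$ with the value at $x$ replaced by $i$. We always assume that $\lambda>\lambda_c$, that $R>1$ and that the support of $p$ generates $\Z$. (Otherwise the two types cannot pass each other, or the system splits into independent sublattices.)

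Extending the nearest neighbor result of \cite{amp}, Valesin \cite{val} determined the initial configurations from which the $1$'s die out. The basic case has finitely many $1$'s and a $2$ at every other site. There his proof bounds the probability of survival up to time $t$ by $Ct^{-\gamma}$ for a small $\gamma>0$. Our first result gives the exact asymptotics. The constant $\sigma^2>0$ is the diffusion coefficient of an ancestral line, defined in Section \ref{s:anc}.

\begin{theorem}\label{t:ext}
Let $A\subset\Z$ be finite and nonempty, and let $\xi_0=\one_A+2\cdot\one_{A^c}$. Then
$$\lim_{t\to\infty}\sqrt t\;\P(\xi_t(x)=1\text{ for some }x)=\frac{\#A}{\sigma\sqrt\pi}.$$
\end{theorem}

Now let $\xi_0=\one_{(-\infty,0]}+2\cdot\one_{(0,\infty)}$, and put
$$r_t=\sup\{x:\xi_t(x)=1\},\qquad l_t=\inf\{x:\xi_t(x)=2\},\qquad\rho_t=r_t-l_t.$$
The interface theorem of \cite{val} states that $(\rho_t)$ is tight. We ask whether it converges, and how likely a large interface is. For a configuration $\xi$ with rightmost $1$ at $r$ and leftmost $2$ at $l$, let $\omega_m(\xi)$ be the finite word read in $\xi$ on $[(l\wedge r)-m,(l\vee r)+m]$, without its location. This word determines $r-l$. Write $d_{TV}$ for the total variation distance between the laws of two random variables.

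\begin{theorem}\label{t:conv}
There are $C>0$ and a random configuration $\xi_\infty$, with rightmost $1$ at the origin and leftmost $2$ at a site $-\rho_\infty$, such that
$$d_{TV}\big(\omega_m(\xi_t),\omega_m(\xi_\infty)\big)\le C/\sqrt t\qquad\text{for all }t\ge1,\ 0\le m\le t.$$
In particular, $\xi_t(r_t+\cdot)$ converges in law to $\xi_\infty$. The rate is optimal: $\liminf_{t\to\infty}\sqrt t\,d_{TV}(\rho_t,\rho_\infty)>0$.
\end{theorem}

Let $\mathcal I_t(z)=\#\{x:\xi_t(x)=2,\ \xi_t(x+z)=1\}$ be the number of $z$-inversions. Our main result is the following.

\begin{theorem}\label{t:tail}
The limit $h=\theta^{-2}\lim_{z\to\infty}\lim_{t\to\infty}\E\,\mathcal I_t(z)$ exists and belongs to $(0,\infty)$. Put
$$\kappa=\frac{3\sqrt3}{\pi}\,h.$$
$(i.)$ $L\,\P(\rho_\infty>L)\to\kappa$ as $L\to\infty$. Also, $L\,\P(\rho_t>L)\to\kappa$ when $L\to\infty$ and $t/L^2\to\infty$.\\
$(ii.)$ There is $C>0$ such that $\P(|\rho_t|>L)\le C/L$ for all $t\ge0$ and $L\ge1$.\\
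$(iii.)$ $\E\rho_t/\log t\to\kappa/2$ as $t\to\infty$.
\end{theorem}

Since \cite{val}, Mountford and Valesin \cite{mv} have shown that the position of the interface rescales to Brownian motion. Alvarenga and Valesin \cite{av} have proved tightness and a central limit theorem for the nearest neighbor process with two different birth rates. Tightness for a variant in which one type has priority is in \cite{ampv}. For the size of the interface of the present model, we know of no earlier result beyond tightness. The closest results concern the voter model. Cox and Durrett \cite{cd} proved that its interface is positive recurrent, and Belhaouari, Mountford, Sun and Valle \cite{bmsv} proved that, under a moment condition, the equilibrium tail lies between $c/L$ and $C/L$. We are not aware of an asymptotic equivalent for the tail even in that model.

We work with the ancestry process of \cite{neu,val}. Its lines are not Markovian, they can cross, and the negative correlations used for coalescing random walks in \cite{bmsv} are not available. The proofs rest on three properties.
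\begin{itemize}
\item \textbf{Each collision produces a mean overlap $h$.} Two lines that come from afar and meet will usually coalesce, but they may cross and drift apart. The expected distance by which they end up in the wrong order tends to $h$.
\item \textbf{Few lines remain.} At time $t$ the distinct lines have density of order $t^{-1/2}$. Higher moments of their number follow from this first moment bound, applied in disjoint time intervals.
\item \textbf{Gaps have constant mean.} Up to a small error, the probability that the two types are separated by a given gap between lines is proportional to the mean length of that gap. This mean does not change with time, which leads to Theorem \ref{t:conv}.
\end{itemize}
For Theorem \ref{t:tail}, we write $\E(\rho_t-L)^+$ as the mean overlap between the lines from $(-\infty,0]$ and those from $(L,\infty)$. In the diffusive limit, this becomes $h$ times the expected number of collisions of coalescing Brownian motions that result in a path carrying both endpoints of the interval. That number is given by a three-particle problem, and the factor $3\sqrt3/\pi$ comes from harmonic measure in a wedge of angle $\pi/3$.

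Several tools are borrowed. The two-line estimates of Proposition \ref{p:known} are from \cite{val}. Turning inversions into mean overlaps, and looking only at the lines that remain at an intermediate time, are ideas of \cite{cd,val}. The restart argument goes back to \cite{kuc,neu}; see also \cite{mv}. Dyadic chaining for coalescing paths is used in \cite{bmsv,mv}. Convergence to coalescing Brownian motions, and density asymptotics derived from it, are known for random walks and for paths in oriented percolation \cite{nrs,ss1,ss2,bgs}. Proposition \ref{p:bm}, Lemma \ref{l:sets}$(i.)$ and Section \ref{s:ext} adapt arguments of that kind.

\section{Ancestry process}\label{s:anc}

We first recall the dual process and the known facts that we use. We then prove a restart lemma and fix some conventions.

A Harris construction $H$ consists of independent Poisson processes: death marks at rate $1$ at each site, and arrows from $x$ to $y$ at rate $\lambda p(y-x)$. Let $(\F_t)$ be its filtration. A \emph{path} is a right-continuous $\Z$-valued function of time that jumps only along arrows and meets no death mark. The \emph{cluster} of $(x,s)$ is the set of space-time points reached by paths from $(x,s)$. Let $\hat T^A$ be the time at which the union of the clusters of $A\times\{0\}$ dies. The site $x$ is \emph{alive} at $t$ if $\hat T^x>t$, and \emph{survives} if $\hat T^x=\infty$. Let $M^x_t$ be the largest distance from $x$ reached by the cluster of $(x,0)$ up to time $t$. The following bounds are standard (see \cite{lig99} and Section 2 of \cite{val} and of \cite{mv}):
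\begin{gather}
\P(M^x_t>l)\le Ce^{Ct-cl},\label{e:speed}\\
\P(t<\hat T^A<\infty)\le Ce^{-ct},\quad\P(\hat T^A<\infty)\le e^{-c\#A},\quad\P(\text{all }x\in A\text{ survive})\ge\theta^{\#A}.\label{e:death}
\end{gather}
They imply that $\P(0\text{ and }z\text{ survive})\to\theta^2$ as $z\to\infty$. By \eqref{e:speed}, if $U$ is any random time with $\P(u<U<\infty)\le Ce^{-cu}$, then $M^x_U\one_{\{U<\infty\}}$ has an exponential tail. We write $\tilde\P^{x_1,\dots,x_k}$ for $\P$ conditioned on the survival of $x_1,\dots,x_k$.

Suppose that the cluster of $(x,s)$ reaches time $t$. Then there is a unique path $\psi$ on $[s,t]$, starting at $x$, such that at each jump time $v$ the cluster of $(\psi(v-),v)$ does not reach time $t$ \cite[Section 2]{mv}. We call it the \emph{preferred path}. The first ancestor is $\eta^{(x,s)}_t=\psi(t)$, and we put $\eta^{(x,s)}_t=\triangle$ if the cluster does not reach time $t$. The adapted process $\eta^x=\eta^{(x,0)}$ is the \emph{line} of $x$. Terms involving $\triangle$ are omitted from maxima and count as zero in expectations.

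Terminal segments and concatenations of preferred paths are preferred. Consequently,
\begin{equation}\label{e:flow}
\text{if }\eta^x_s=y\text{ and }\eta_t^{(y,s)}\ne\triangle,\text{ then }\eta^x_t=\eta^{(y,s)}_t.
\end{equation}
We call $s$ a \emph{renewal time} of $x$ if the cluster of $(\eta^x_s,s)$ never dies. When $\xi_0$ has no empty site, the duality relation \cite[Section 2]{mv} reads, with $\xi_0(\triangle)=0$,
\begin{equation}\label{e:dual}
(\xi_t(x))_{x\in\Z}\overset{d}{=}(\xi_0(\eta^x_t))_{x\in\Z}\qquad\text{for each }t.
\end{equation}
For surviving $x,y$, let $J^{x,y}=\inf\{s:\eta^x_v=\eta^y_v\text{ for all }v\ge s\}$. The next proposition collects results from \cite{neu} and Sections 2, 3 and 5 of \cite{val}.

\begin{proposition}\label{p:known}
$(i.)$ Under $\tilde\P^0$ there are renewal times $0=\tau_0<\tau_1<\cdots$, at least one unit apart, that cut $\eta^0$ into i.i.d.\ pieces. The duration and the diameter of a piece have exponential tails. So do those of the piece containing a given time $u$, uniformly in $u$.\\
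$(ii.)$ $\tilde\P^{x,y}(J^{x,y}>t)\le C|x-y|/\sqrt t$ for all $x,y$ and $t>0$.\\
$(iii.)$ $\tilde\E^{x,y}(\eta^x_t-\eta^y_t)^+\le C$ for all $x\le y$ and $t\ge0$.\\
$(iv.)$ Under $\tilde\P^{0,z}$, let $\tau$ be the first time $\ge1$ that is a renewal time of both $0$ and $z$. Then $\tau,M^0_\tau,M^z_\tau$ have exponential tails, uniformly in $z$. Given the past up to $\tau$, with $(\eta^0_\tau,\eta^z_\tau)=(x,y)$, the Harris construction after $\tau$ has law $\tilde\P^{x,y}$. Let $\pi_z$ be the law of $\eta^z_\tau-\eta^0_\tau-z$. There is a symmetric probability $\pi_\infty$, with support $\Z$ and exponential tails, such that $\|\pi_z-\pi_\infty\|_{TV}\le Ce^{-c|z|}$.\\
$(v.)$ $\P(\rho_t<-L)\le Ce^{-cL}$ for all $t\ge0$ and $L\ge1$.
\end{proposition}

By reflection symmetry, $\tilde\E^0\eta^0_t=0$ and $\tilde\E^0\eta^0_{\tau_1}=0$. By $(i.)$ and Donsker's theorem, under $\tilde\P^0$ the process $(\eta^0_{n^2u}/n)_{u\ge0}$ converges to a Brownian motion with variance $\sigma^2=\tilde\E^0(\eta^0_{\tau_1})^2/\tilde\E^0\tau_1$ per unit time. By $(i.)$ and the inequalities of Doob and Rosenthal,
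\begin{equation}\label{e:mom}
\tilde\E^0\sup_{u\le v\le u+m}|\eta^0_v-\eta^0_u|^q\le C_q\,m^{q/2},\qquad u\ge0,\ m\ge1,\ q\ge2.
\end{equation}

The following lemma replaces the strong Markov property.

\begin{lemma}\label{l:restart}
Let $S$ be a stopping time and $x_1,\dots,x_k\in\Z$. There are a random time $S^+\ge S$ and a $\sigma$-field $\mathcal G\supset\F_S$, which determines $S^+$ and $H$ up to time $S^+$, with the following properties.\\
$(i.)$ Almost surely, $S^+<\infty$ if and only if $S<\infty$ and all the $x_i$ survive. Moreover, $\P(S+u<S^+<\infty)\le C_ke^{-c_ku}$.\\
$(ii.)$ On $\{S^+<\infty\}$, put $y_i=\eta^{x_i}_{S^+}$. Given $\mathcal G$, the Harris construction after $S^+$ has law $\tilde\P^{y_1,\dots,y_k}$, and $\eta^{x_i}_t=\eta_t^{(y_i,S^+)}$ for $t\ge S^+$.
\end{lemma}
\begin{proof}
Let $S_0=S$. Call step $j$ open if $S_j<\infty$ and all the $x_i$ are alive at $S_j$. In that case, let $S_{j+1}$ be the first time at which the cluster of one of the points $(\eta^{x_i}_{S_j},S_j)$ dies. Stop at the first step that is not open. Put $S^+=S_j$ if step $j$ is open and $S_{j+1}=\infty$, and $S^+=\infty$ if there is no such $j$. By \eqref{e:death}, at an open step and for $c_k$ small enough,
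$$\E\big(e^{c_k(S_{j+1}-S_j)};\,S_{j+1}<\infty\,\big|\,\F_{S_j}\big)\le1-\theta^k/2.$$
Iterating and summing over $j$ gives $(i.)$. Let $\mathcal G$ have the same trace as $\F_{S_j}$ on $\{S^+=S_j<\infty\}$, and as $\F_\infty$ on $\{S^+=\infty\}$. The event $\{S^+=S_j<\infty\}$ is the intersection of an event of $\F_{S_j}$ with the event that none of the $k$ clusters dies. So $(ii.)$ follows from the strong Markov property of $H$ at $S_j$ and from \eqref{e:flow}.
\end{proof}

We refer to an application of this lemma as \emph{restarting} $x_1,\dots,x_k$ at $S$. By partitioning the probability space, the sites may be chosen in an $\F_S$-measurable way.

\medskip\noindent\textbf{Scales and negligible events.} From now on, $n$ is a large real number, which will be the spatial scale, and
$$\nu=n^{1/100}.$$
A quantity is \emph{negligible}, written $\negl$, if it is $O(n^{-q})$ for every $q$. An event is negligible if its probability is. Let $\Omega_n$ be the event that:
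\begin{itemize}
\item[(a)] for $|x|\le2n^6$ and $s\le n^3$, the cluster of $(x,s)$ either dies before time $s+\nu$ or never dies, and it stays within distance $\nu^2/2$ of $x$ until time $s+2\nu$;
\item[(b)] each surviving site of $[-n^6,n^6]$ has a renewal time in every subinterval of $[0,n^3]$ of length $\nu$;
\item[(c)] every subinterval of $[-n^6,n^6]$ of length $\nu$ contains a surviving site;
\item[(d)] no path from a point $(x,0)$ with $|x|>n^6$ enters $[-n^5,n^5]$ before time $n^3$.
\end{itemize}
By \eqref{e:speed}, \eqref{e:death}, Proposition \ref{p:known}$(i.)$ and a union bound, $\Omega_n^c$ is negligible. (For (a), it is enough to examine the clusters that start just after an integer time or just after a mark at $x$.) On $\Omega_n$,
\begin{equation}\label{e:mod}
|\eta^x_v-\eta^x_u|\le\nu^2\qquad\text{if }|x|\le n^6,\ u\le v\le(u+\nu)\wedge n^3\text{ and }x\text{ is alive at }v.
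\end{equation}
Indeed, both points lie in the cluster of $(\eta^x_s,s)$ for some $s\in[u-\nu,u]$ that is either $0$ or a renewal time. In particular, these lines move by less than $n^3$ up to time $2n^2$.

In arguments at scale $n$, every variable that we integrate has a second moment bounded by a power of $n$, by \eqref{e:speed}. Negligible events therefore contribute $\negl$ to expectations, and we discard them without further mention. Thus we assume that $\Omega_n$ occurs, and that $S^+\le S+\nu$ whenever $S^+<\infty$, in each of polynomially many restarts of a bounded number of sites. By \eqref{e:mod}, \emph{a restart moves each line by at most $\nu^2$}. Finally, the survival of $x_1,\dots,x_k$ differs by a negligible event from an event of $\F_\nu$. Hence, under $\tilde\P^{x_1,\dots,x_k}$, we may restart any subfamily of these sites at a stopping time $S\ge\nu$, with a negligible error.

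Write $x\sim_uy$ if $\eta^x_v=\eta^y_v\ne\triangle$ for all $v\in[(u-\nu)^+,u]$. This is an $\F_u$-measurable equivalence relation on the sites alive at $u$. For surviving sites, $J^{x,y}\le u-\nu$ implies $x\sim_uy$. Conversely, by (a), (b) and \eqref{e:flow}, on $\Omega_n$ we have
\begin{equation}\label{e:merge}
x\sim_uy\ \Longrightarrow\ J^{x,y}\le u\qquad(|x|,|y|\le n^6,\ \nu\le u\le n^3).
\end{equation}
Let $K_u(W)$ be the number of classes of $\sim_u$ in a finite set $W$. The \emph{representative} of a class is its smallest site. On $\Omega_n$, $K_u(W)$ is nonincreasing in $u\in[\nu,n^3]$ when $W\subset[-n^6,n^6]$.

\section{Pairs and sets of lines}

In this section we find the mean overlap of two lines, and then of finitely many. After that we bound the number and the displacement of the lines issued from an interval.

Under $\tilde\P^{0,z}$, write $D_t=\eta^z_t-\eta^0_t$, and define $g_t(z)=\tilde\E^{0,z}D_t^-$ for $z\in\Z$.

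\begin{lemma}\label{l:g}
$(i.)$ $|g_t(z)-z^-|\le C\one_{\{z\ne0\}}$ for all $z$ and $t$.\\
$(ii.)$ The limit $g(z)=\lim_{t\to\infty}g_t(z)$ exists, and $|g_t(z)-g(z)|\le C(|z|/\sqrt t)^{1/2}$.\\
$(iii.)$ The limit $h=\lim_{z\to+\infty}g(z)$ exists and belongs to $(0,\infty)$.
\end{lemma}
\begin{proof}
$(i.)$ We have $g_t(0)=0$, and the case $z>0$ is Proposition \ref{p:known}$(iii.)$. For $z<0$, the same result bounds $\tilde\E^{0,z}D_t^+$, so we only need $|\tilde\E^{0,z}D_t-z|\le C$. Restart $0$ at $S=\hat T^z$. Since a single surviving line is centered,
$$\E(\eta^0_t;\,0\text{ and }z\text{ survive})=-\E(\eta^0_t;\,S^+<\infty)=-\E(\eta^0_{t\wedge S^+};\,S^+<\infty).$$
The absolute value is at most $\E(M^0_{S^+};S^+<\infty)\le C$. The same holds for $\eta^z_t-z$, and \eqref{e:death} gives the claim.

$(ii.)$ Restart $0,z$ at $S=t$, and let $V=\sup_{t\le v\le S^+}|D_v-D_t|$. By \eqref{e:mom}, the exponential tail of $S^+-t$ and Cauchy--Schwarz, $\tilde\E^{0,z}V^2\le C$. Let $t'\ge t$. The conditional expectation of $D_{t'}^-$ given $\mathcal G$ is $g_{t'-S^+}(D_{S^+})$ if $S^+\le t'$, and $D^-_{t'}$ otherwise. By $(i.)$, it differs from $D_t^-$ by at most $(C+V)\one_{\{J^{0,z}>t\}}$. Cauchy--Schwarz and Proposition \ref{p:known}$(ii.)$ give $|g_{t'}(z)-g_t(z)|\le C(|z|/\sqrt t)^{1/2}$.

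Part $(iii.)$ is a statement about a perturbed random walk. We prove it in Section \ref{s:rw}, using only $(i.)$, $(ii.)$ and Section \ref{s:anc}.
\end{proof}

This $h$ is the constant of Theorem \ref{t:tail}. Indeed, by \eqref{e:dual} and translation invariance,
\begin{equation}\label{e:inv}
\E\,\mathcal I_t(z)=\sum_x\P(\eta^0_t>-x\ge\eta^z_t)=\E(\eta^0_t-\eta^z_t)^+\underset{t\to\infty}{\longrightarrow}\P(0\text{ and }z\text{ survive})\,g(z).
\end{equation}

\begin{lemma}\label{l:pair}
Let $|x|,|y|\le n^6$ and $\nu\le t\le t'\le n^3$.\\
$(i.)$ Let $S$ be a stopping time, and let $B\in\F_S$ be an event on which $S\le t$ and $\eta^y_S-\eta^x_S\ge2\nu^2$. Then
$$\E\big((\eta^x_t-\eta^y_t)^+;B\big)\le C\,\P(B)+\negl.$$
If we only assume that $S\le t$ and $\eta^y_S\ge\eta^x_S$ on $B$, the same holds with $C\nu^2$ in place of $C$.\\
$(ii.)$ If $s\le t-\nu$ and $X$ is $\F_s$-measurable with $|X|\le1$, then $\E(X\eta^x_{t'})-\E(X\eta^x_t)=\negl$.\\
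The error terms are uniform in the sites, the times, $S$, $B$ and $X$.
\end{lemma}
\begin{proof}
For $(i.)$, restart $x,y$ at $S$. At time $S^+\wedge t$, the difference $\eta^y-\eta^x$ is at least $0$ in the first case and at least $-2\nu^2$ in the second. Apply Lemma \ref{l:g}$(i.)$. For $(ii.)$, restart $x$ at $s$ and use that a surviving line is centered.
\end{proof}

In the next two propositions, $z_1<\dots<z_k$ are fixed reals, and $x_i=x_i(n)$ are sites with $x_i/n\to z_i$. We write $\tilde\P=\tilde\P^{x_1,\dots,x_k}$. Let $B_1,\dots,B_k$ be coalescing Brownian motions of variance $\sigma^2$ started from $z_1,\dots,z_k$, and let $T_{ij}$ be the meeting time of $B_i$ and $B_j$. For $i<j$, put
$$S_{ij}=\inf\{u:\eta^{x_j}_u-\eta^{x_i}_u\le\sqrt n\}.$$

\begin{proposition}\label{p:bm}
Under $\tilde\P$, the processes $(\eta^{x_i}_{n^2u}/n)_{u\ge0}$ and the times $J^{x_i,x_j}/n^2$ and $S_{ij}/n^2$ converge jointly in law to $B_i$, $T_{ij}$ and $T_{ij}$ respectively.
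\end{proposition}
\begin{proof}
Since $\tilde\P\le\theta^{-k}\tilde\P^{x_i}$, the rescaled lines are tight, with continuous limits. We regard the rescaled times as elements of $[0,\infty]$ and identify the subsequential limits.

Let first $k=2$. Fix $\tau>0$ and put $t=\lceil\tau n^2\rceil$. For $w=(w_0,\dots,w_t)\in\Z^{t+1}$, let $E_w$ be the event that there is a path $\psi$ on $[0,t]$ such that:
\begin{itemize}
\item $\psi(j)=w_j$ for $j\le t$, and $|\psi-w_j|\le\nu^2$ on $[j,j+1]$ for $j<t$;
\item at each jump time $v$, the cluster of $(\psi(v-),v)$ stays within distance $\nu^2$ of $\psi(v-)$ and does not reach time $t\wedge(v+\nu)$.
\end{itemize}
Such a path is preferred, so the events $E_w$ with a given $w_0$ are disjoint. On $\Omega_n$, their union for $w_0=x_i$ is the event that $x_i$ survives. On $E_w\cap\Omega_n$ we have $|\eta^{x_i}_v-w_{\lfloor v\rfloor}|\le3\nu^2$ for $v\le t$, since $\psi$ agrees with the line at renewal times. Also, $E_w$ depends only on the marks within distance $3\nu^2$ of the points $(w_j,j)$. For fixed $\epsilon>0$ and large $n$, the events $E_w$ and $E_{w'}$ are thus independent whenever $\min_j(w'_j-w_j)\ge\epsilon n$.

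Let $F$ be a bounded, uniformly continuous functional of two rescaled trajectories on $[0,\tau]$, vanishing unless the second stays at least $\epsilon$ above the first. Identifying $w$ with the corresponding rescaled step function, we get
$$\E(F;\,x_1\text{ and }x_2\text{ survive})=\sum_{w,w'}F(w,w')\,\P(E_w)\,\P(E_{w'})+o(1).$$
Up to $o(1)$, the sum equals the same expectation for lines built from two independent Harris constructions. The probability that both sites survive tends to $\theta^2$. As $\tau,\epsilon,F$ are arbitrary, any limit pair has the law of two independent Brownian motions up to its meeting time $T$.

Let $J$ be the limit of $J^{x_1,x_2}/n^2$. The limit paths agree after $J$, so $J\ge T$. Restart the two sites at the first time their difference is at most $\epsilon n$. Proposition \ref{p:known}$(ii.)$ then gives $\P(T<\tau,\,J>T+\epsilon)\le C\sqrt\epsilon$, and so $J=T$. The limit of $S_{12}/n^2$ lies between $T$ and $J$. This settles the case $k=2$.

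For general $k$, restarting a pair at time $\nu$ shows that each pair has the limit just found. Restarting $x_i$ at time $un^2$ shows that the increments of the $i$th limit path after $u$ are independent of the joint past up to $u$. The limit paths are therefore continuous martingales in a common filtration, with brackets $\sigma^2(u-T_{ij})^+$, where $T_{ii}=0$. L\'evy's characterization, applied between successive meetings, shows that they are coalescing Brownian motions.
\end{proof}

Fix $1\le a<b\le k$ and $\tau>0$. With $T_i=T_{i,i+1}$, define
\begin{equation}\label{e:phi}
\varphi_\tau(z;a,b)=\sum_{i=1}^{k-1}\P\big(T_i\le\tau,\ B_a(T_i)=B_b(T_i)=B_i(T_i)\big).
\end{equation}
This is the expected number of collisions up to time $\tau$ whose outgoing path carries both $B_a$ and $B_b$.

\begin{proposition}\label{p:finite}
If $t/n^2\to\tau$, then
$$\tilde\E\max_{l\le a,\,m\ge b}(\eta^{x_l}_t-\eta^{x_m}_t)^+\longrightarrow h\,\varphi_\tau(z;a,b).$$
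\end{proposition}
\begin{proof}
Write $d_{lm}=(\eta^{x_l}_t-\eta^{x_m}_t)^+$, $d_i=d_{i,i+1}$ and $S_i=S_{i,i+1}$, and let $\Gamma$ be the maximum in the statement. Put $l(i)=a\wedge i$ and $m(i)=b\vee(i+1)$. Almost surely the $T_i$ are distinct and differ from $\tau$. The $i$th event in \eqref{e:phi} says that $T_i\le\tau$ and that $T_i$ is the largest of the $T_j$ with $l(i)\le j<m(i)$. Let $A_i\in\F_{S_i}$ be the event that:
\begin{itemize}
\item $S_i\le t$, and $S_j<S_i$ for all $j\ne i$ with $l(i)\le j<m(i)$;
\item $x_j\sim_{S_i}x_{j+1}$ for all $j\ne i$ with $S_j\le S_i$.
\end{itemize}
By Proposition \ref{p:bm}, $\sum_i\tilde\P(A_i)\to\varphi_\tau(z;a,b)$.

Restart $x_i,x_{i+1}$ at $S_i$. On $A_i$, their difference $z'$ at time $S_i^+$ is $\sqrt n+O(\nu^2)$. If $S_i^+>t$, then $d_i=0$. Otherwise the conditional mean of $d_i$ is $g_{t-S_i^+}(z')$. By Lemma \ref{l:g}, this is bounded, and for each $\epsilon>0$ it tends to $h$ uniformly on $\{S_i\le t-\epsilon n^2\}$. As $T_i$ has no atom at $\tau$, we obtain
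\begin{equation}\label{e:main}
\tilde\E\sum_id_i\one_{A_i}\longrightarrow h\,\varphi_\tau(z;a,b).
\end{equation}

We now compare this sum with $\Gamma$. If $A_i$ and $A_j$ both occur, with $j\ne i$ and $S_j\le S_i$, then $d_j=0$ by \eqref{e:merge}. So the sum has at most one nonzero term. On $A_i$ we have $d_i=d_{l(i)m(i)}\le\Gamma$. Hence $\sum_id_i\one_{A_i}\le\Gamma$.

For $l\le a$ and $m\ge b$, let $G_{lm}\in\F_{S_{lm}}$ be the event that, for some $i\in[l,m)$, we have $S_i=S_{lm}$, the event $A_i$ occurs, and $x_j\sim_{S_{lm}}x_{j+1}$ for all $j\in[l,m)\setminus\{i\}$. On this event $d_{lm}=d_i\one_{A_i}$. Also, $d_{lm}=0$ if $S_{lm}>t$. Therefore
\begin{equation}\label{e:sandwich}
0\le\Gamma-\sum_id_i\one_{A_i}\le\sum_{l\le a,\,m\ge b}d_{lm}\one_{\{S_{lm}\le t\}\setminus G_{lm}}.
\end{equation}
We claim that $\tilde\P(\{S_{lm}\le t\}\setminus G_{lm})\to0$. Let $i$ maximize $S_i$ over $[l,m)$. Since $T_{lm}=\max_{l\le j<m}T_j$, Proposition \ref{p:bm} shows that, with probability tending to $1$,
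$$J^{x_j,x_{j+1}}<(S_i\wedge S_{lm})-\nu\qquad\text{for all }j\in[l,m)\setminus\{i\}.$$
After the last of these coalescences, $\eta^{x_m}-\eta^{x_l}=\eta^{x_{i+1}}-\eta^{x_i}$, and so $S_i=S_{lm}$. If $S_{lm}\le t$, the first condition of $A_i$ then holds, because $[l(i),m(i))\subset[l,m)$. The second holds with probability tending to $1$, again by Proposition \ref{p:bm}. This proves the claim.

At time $S_{lm}$ we have $\eta^{x_m}-\eta^{x_l}\ge\sqrt n-2\nu^2\ge2\nu^2$. By Lemma \ref{l:pair}$(i.)$ and the claim, the mean of the right side of \eqref{e:sandwich} tends to $0$. With \eqref{e:main}, this completes the proof.
\end{proof}

\begin{remark}\label{r:unif}
Both propositions hold along arbitrary sequences of starting points and times. By passing to subsequences, the bounds we derive from them are uniform when $(x_i/n)_i$ ranges over a compact set of strictly increasing $k$-tuples. They can also be used under $\P$. To do so, take an interval of length $\nu$ located at $z_in+o(n)$, let $x_i$ be its first site alive at time $\nu$, which exists by (c), and restart $x_1,\dots,x_k$ at time $\nu$.
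\end{remark}

We turn to the lines issued from a whole interval $W$. Put
$$\Delta_u(W)=\max\{|\eta^x_v-x|:x\in W,\ v\le u\}.$$

\begin{lemma}\label{l:sets}
$(i.)$ For every interval $W$ and $u\ge2\nu$, we have $\E K_u(W)\le1+C\#W/\sqrt u$.\\
Now let $W=[-wn,wn]$ with $1\le w\le n^4$, and let $\sqrt n\le u\le n^2$. Then:\\
$(ii.)$ $\E\big(K_u(W)^4;\,\Delta_u(W)\le wn\big)\le C(wn/\sqrt u)^4$;\\
$(iii.)$ $\E\,\Delta_u(W)^9\le Cwn\,u^4$.
\end{lemma}
\begin{proof}
$(i.)$ Let $z\ge1$, and restart $0,z$ at $S=\hat T^{\{1,\dots,z-1\}}$. Then $\{S^+<\infty\}$ is the event that $0$ and $z$ are consecutive surviving sites. Its probability is at most $Ce^{-cz}$, and $\P(v<S^+<\infty)\le Ce^{-cv}$. By Proposition \ref{p:known}$(ii.)$ and Cauchy--Schwarz,
$$\P(S^+<\infty,\,J^{0,z}>\tfrac u2)\le\P(\tfrac u4<S^+<\infty)+\frac C{\sqrt u}\,\E\big(z+M^0_{S^+}+M^z_{S^+};S^+<\infty\big)\le\frac{Ce^{-cz}}{\sqrt u}.$$
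Now $K_u(W)-1$ is at most the number of $x\in W$ with $u<\hat T^x<\infty$, plus the number of pairs of consecutive surviving sites $x<y$ in $W$ with $J^{x,y}>u/2$. Sum over $x$ and $z=y-x$.

$(ii.)$ For $j=0,1,2,3$, let $v_j=ju/4$, and let $K^{(j)}$ be the variable $K_{u/4}([-3wn,3wn])$ computed from the Harris construction after time $v_j$. These four variables depend on disjoint time intervals, so they are independent. By $(i.)$, it is enough to show that $K_u(W)\le K^{(j)}$ on $\Omega_n\cap\{\Delta_u(W)\le wn\}$.

Let $x\in W$ be alive at $u$. It has a renewal time $v\in[v_j,v_j+\nu]$. Let $y(x)$ be the position at time $v_j$ of the preferred path from $(x,0)$ to time $v$. Then $|y(x)|\le2wn+\nu^2\le3wn$, and $\eta^{(y(x),v_j)}$ agrees with $\eta^x$ from time $v$ on. If $y(x)$ and $y(x')$ lie in the same class among those counted by $K^{(j)}$, then $x\sim_{v_j+u/4}x'$, and so $x\sim_ux'$. This gives the required inequality.

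$(iii.)$ Let $u_j=2^{-j}u$ for $0\le j\le m$, where $u_m\in[2\nu,4\nu)$. By \eqref{e:mod}, $\Delta_{u_m}(W)\le4\nu^2$. By \eqref{e:merge}, $\Delta_{2u_j}(W)-\Delta_{u_j}(W)$ is at most the largest displacement during $[u_j,2u_j]$ of a representative of a class at time $u_j$. Restart each representative separately at $u_j$. By \eqref{e:mom}, its displacement is at most $\nu^2$ plus a variable whose conditional ninth moment is at most $Cu_j^{9/2}$. Bounding the ninth power of the maximum by the sum of the ninth powers, and using $(i.)$, we get
$$\|\Delta_u(W)\|_9\le C\nu^2\log n+C\sum_{j=1}^m\Big(\frac{wn}{\sqrt{u_j}}\,u_j^{9/2}\Big)^{1/9}\le C(wn\,u^4)^{1/9}.$$
\end{proof}

\section{Rate of extinction}\label{s:ext}

The upper bound in Theorem \ref{t:ext} comes from following neighboring lines after a small macroscopic time. The lower bound comes from finite systems of lines. From now on, $T(x,y)$ is the meeting time of the coalescing Brownian motions started from $x$ and $y$. For $x>0$,
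\begin{equation}\label{e:erf}
\P(T(0,x)>\tau)=\operatorname{erf}\Big(\frac x{2\sigma\sqrt\tau}\Big)\le\frac x{\sigma\sqrt{\pi\tau}},
\end{equation}
and the two sides of the inequality are equivalent as $x\to0$.

\begin{proof}[Proof of Theorem \ref{t:ext}]
Let $t=n^2$ and $\mathcal A_t=\{\eta^x_t:x\in\Z\}\setminus\{\triangle\}$. By \eqref{e:dual}, the probability to be estimated is $q_t=\P(A\cap\mathcal A_t\ne\emptyset)$.

Fix $\delta\in(0,1)$, and let $s=\delta t$, $N=\lfloor n^5\rfloor$ and $W=[-N,N]$. Let $Z_1,\dots,Z_K$ be the lines of the representatives of the classes of $W$ at time $s$, ordered by their positions at that time. On $\Omega_n$,
\begin{equation}\label{e:count}
\#\big(\mathcal A_t\cap[-N+n^3,N-n^3]\big)\le1+\sum_{i<K}\one_{\{Z_i(t)\ne Z_{i+1}(t)\}}.
\end{equation}
Uniformly in $z\in\Z$,
$$\tilde\P^{0,z}(J^{0,z}>t-s-\nu)\le\frac{|z|}{n\sigma\sqrt{\pi(1-\delta)}}+o(1).$$
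This is trivial when $|z|/n$ is large. It follows from Proposition \ref{p:known}$(ii.)$ when $|z|/n\to0$, and from Proposition \ref{p:bm} and \eqref{e:erf} when $|z|/n$ has a positive limit.

Restart each pair of neighbors at $s$. This changes each gap by $o(n)$. The gaps at time $s$ add up to at most $2N+2n^3$, and $\E K\le CN/(n\sqrt\delta)$ by Lemma \ref{l:sets}$(i.)$. Taking expectations in \eqref{e:count}, we get
$$\limsup_{n\to\infty}n\,\P(0\in\mathcal A_t)\le\frac1{\sigma\sqrt{\pi(1-\delta)}}.$$
Since $q_t\le\#A\cdot\P(0\in\mathcal A_t)$, letting $\delta\to0$ gives the upper bound.

For the lower bound, start coalescing Brownian motions at time $0$ from all rational points. By the duality of the Brownian web \cite[Section 2]{sss}, the probability that one of them lies in $(0,\epsilon)$ at time $1$ equals $\P(T(0,\epsilon)>1)$. Exhausting the rationals by finite sets, and using Proposition \ref{p:bm} and Remark \ref{r:unif}, we obtain
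$$\liminf_{n\to\infty}\P\big(\mathcal A_t\cap(0,\epsilon n)\ne\emptyset\big)\ge\P(T(0,\epsilon)>1).$$
If $\mathcal A_t$ meets $(0,\epsilon n)$, then it meets at least $\#A$ of the translates $y+A$ with $-\max A<y<\epsilon n-\min A$. By translation invariance,
$$\big(\epsilon n+O(1)\big)\,q_t\ge\#A\cdot\P\big(\mathcal A_t\cap(0,\epsilon n)\ne\emptyset\big).$$
Let $n\to\infty$, divide by $\epsilon$, and let $\epsilon\to0$.
\end{proof}

\section{Interface convergence and tail}

We begin by comparing the laws of the interface at two times of the same order. We then compute the diffusive limit of $\E(\rho_t-L)^+$. Theorems \ref{t:conv} and \ref{t:tail} follow from these two results.

\begin{proposition}\label{p:transfer}
There is $C>0$ such that $d_{TV}(\omega_m(\xi_t),\omega_m(\xi_{t'}))\le C/\sqrt t$ whenever $1\le t\le t'\le2t$ and $0\le m\le t$.
\end{proposition}
\begin{proof}
We may assume that $t=n^2$ is large. Let $N=\lfloor n^5\rfloor$, $W=[-N,N]$ and $K_s=K_s(W)$. For $s\in[t/4,t/2]$, number the classes of $W$ at time $s$ in the order of their positions at that time, breaking ties by their representatives. Let $Z_1,\dots,Z_{K_s}$ be the lines of the representatives, and let $Q_s$ be the number of $i$ with $Z_{i+1}(s)-Z_i(s)<2\nu^2$.

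We first choose $s$ so that $Q_s$ is small. Restart at $s$ a pair counted by $Q_s$. Its distance is then at most $4\nu^2$. By Proposition \ref{p:known}$(ii.)$, its two sites are equivalent at time $s+\nu^5$ with conditional probability at least $1/2$. If $j$ pairs of neighboring classes merge, the number of classes drops by at least $j$. Hence
$$\E Q_s\le2\,\E(K_s-K_{s+\nu^5})+\negl.$$
Sum this over a progression of step $\nu^5$ in $[t/4,t/2]$. Since $\E K_{t/4}\le CN/n$ by Lemma \ref{l:sets}$(i.)$, some deterministic $s$ satisfies $\E Q_s\le C\nu^5N/n^3$. Fix this $s$. By Lemma \ref{l:pair}$(i.)$, for $u\in\{t,t'\}$,
\begin{equation}\label{e:desc}
\E\sum_{i<K_s}\big(Z_i(u)-Z_{i+1}(u)\big)^+\le C\,\E K_s+C\nu^2\,\E Q_s+\negl\le CN/n.
\end{equation}

Let $f$ be a $[0,1]$-valued function of a configuration that depends only on its word $\omega_m$. For $a\in\Z$, let $\xi^a_u(x)$ be $1$ if $\eta^x_u\le a$, $2$ if $\eta^x_u>a$, and $0$ if $\eta^x_u=\triangle$. By \eqref{e:dual} and translation invariance, $\E f(\xi^a_u)=\E f(\xi_u)$. For $1\le i<K_s$, let $\chi_i$ be the configuration equal to $1$ on $(-\infty,-N)$ and on the first $i$ classes, to $2$ on the other classes and on $(N,\infty)$, and to $0$ elsewhere. It is $\F_s$-measurable. Put
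\begin{align*}
d(a)&=\#\{i:Z_{i+1}(u)\le a<Z_i(u)\},\\
e(a)&=\sum_{i<K_s}f(\chi_i)\big(\one_{\{Z_i(u)\le a<Z_{i+1}(u)\}}-\one_{\{Z_{i+1}(u)\le a<Z_i(u)\}}\big).
\end{align*}
Upcrossings and downcrossings of a level alternate, so $|e(a)|\le d(a)+1$. On $\Omega_n$, we have $e(a)=0$ for $|a|>N+n^3$.

Suppose that $\Omega_n$ occurs, $|a|\le N-3n^3$ and $d(a)=0$. By \eqref{e:mod}, (c) and (d), the interval on which $\omega_m(\xi^a_u)$ is read lies in $[a-2n^3,a+2n^3]\subset W$. There is exactly one $i$ with $Z_i(u)\le a<Z_{i+1}(u)$, and $\xi^a_u=\chi_i$ on $W$ by \eqref{e:merge}. The two configurations then have the same word, so $e(a)=f(\xi^a_u)$. Altogether, on $\Omega_n$,
$$\Big|\sum_{|a|\le N}f(\xi^a_u)-\sum_{a\in\Z}e(a)\Big|\le3\sum_{a\in\Z}d(a)+Cn^3.$$
The sum of the $d(a)$ is the sum appearing in \eqref{e:desc}. Taking expectations,
$$(2N+1)\,\E f(\xi_u)=\E\sum_{i<K_s}f(\chi_i)\big(Z_{i+1}(u)-Z_i(u)\big)+O(N/n).$$
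The sum on the right has the form $\sum_{x\in W}X_x\eta^x_u$, where the $X_x$ are $\F_s$-measurable, bounded by $1$ and do not depend on $u$. By Lemma \ref{l:pair}$(ii.)$, its means for $u=t$ and $u=t'$ differ by a negligible amount. Dividing by $2N+1$ gives $|\E f(\xi_t)-\E f(\xi_{t'})|\le C/n$.
\end{proof}

For $I,I'\subset\Z$, define the overlap
$$\Gamma_t(I,I')=\max_{x\in I,\,y\in I'}(\eta^x_t-\eta^y_t)^+,$$
with an empty maximum equal to $0$. For an integer $L\ge0$, $(\rho_t-L)^+$ is the number of $a\in\Z$ with $l_t\le a$ and $r_t>a+L$. By \eqref{e:dual} and translation invariance,
\begin{equation}\label{e:overlap}
\E(\rho_t-L)^+=\sum_{a\in\Z}\P\Big(\max_{x\le0}\eta^x_t>-a\ge\min_{y>L}\eta^y_t\Big)=\E\,\Gamma_t\big((-\infty,0],(L,\infty)\big).
\end{equation}
This mean is carried by an event of small probability. We therefore need the next lemma in order to discard unlikely events that are not negligible.

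\begin{lemma}\label{l:apriori}
Let $t=n^2$, $1\le w\le n^4$, $n^{-1/4}\le\beta\le w$ and $W=[-wn,wn]$. Let $I,I'\subset W$ satisfy $\min I'-\max I\ge3\beta n$, and let $S=\inf\{u:\Delta_u(W)>\beta n\}$. For fixed $\delta\in(0,1]$:\\
$(i.)$ $\E(\Gamma_t(I,I');\,S\le\delta t)\le C\delta\,w^{5/2}\beta^{-9/2}+\negl$;\\
$(ii.)$ $\E(\Gamma_t(I,I');\,B)\le Cw^2\delta^{-1}\P(B)^{1/2}+\negl$ for every $B\in\F_{\delta t}$ contained in $\{S>\delta t\}$.\\
The constant $C$ does not depend on $w,\beta,\delta$.
\end{lemma}
\begin{proof}
Let $S'=S\wedge\delta t$ and $K_u=K_u(W)$. On $\Omega_n$, \eqref{e:mod} gives $S>2\sqrt n$. It also gives $\eta^y_{S'}-\eta^x_{S'}\ge\beta n-2\nu^2\ge2\nu^2$ for all $x\in I$ and $y\in I'$ alive at $S'$. By \eqref{e:merge}, $\Gamma_t(I,I')$ is at most the sum of $(\eta^x_t-\eta^y_t)^+$ over representatives $x$ and $y$ of the classes of $I$ and $I'$ at time $S'$. By Lemma \ref{l:pair}$(i.)$, for $B\in\F_{S'}$,
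$$\E(\Gamma_t(I,I');B)\le C\,\E(K_{S'}^2;B)+\negl.$$
Part $(ii.)$ now follows from Cauchy--Schwarz and Lemma \ref{l:sets}$(ii.)$. For $(i.)$, let $u=2^{-j}\delta t\ge2\sqrt n$. On $\{u/2<S\le u\}$ we have $K_S\le K_{u/2}$, and by Lemma \ref{l:sets},
\begin{align*}
\E(K_{u/2}^2;\,u/2<S\le u)&\le\E\big(K_{u/2}^4;\Delta_{u/2}(W)\le wn\big)^{1/2}\,\P\big(\Delta_u(W)>\beta n\big)^{1/2}\\
&\le C\,\frac{w^2n^2}u\Big(\frac{wn\,u^4}{(\beta n)^9}\Big)^{1/2}=Cw^{5/2}\beta^{-9/2}\,\frac u{n^2}.
\end{align*}
Sum over $j\ge0$.
\end{proof}

For $\ell>0$, let $\Phi(\ell)\in[0,\infty]$ be the supremum of $\varphi_1(z;a,b)$ over all finite increasing sequences $z$ and all indices $a<b$ with $z_b-z_a=\ell$.

\begin{lemma}\label{l:Phi}
The function $\Phi$ is nonincreasing. If it is finite everywhere, then $\Phi(\ell)\to0$ as $\ell\to\infty$, and
\begin{equation}\label{e:Phi}
\Big|\Phi(\ell)-\Phi(\ell')-\frac{3\sqrt3}\pi\log\frac{\ell'}\ell\Big|\le C(\ell'-\ell),\qquad0<\ell<\ell'.
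\end{equation}
\end{lemma}
\begin{proof}
By translation, take $z_a=0$ and $z_b=\ell$. The terms of \eqref{e:phi} with $a\le i<b$ add up to $\P(T(0,\ell)\le1)$. The term with index $i\ge b$ equals $v(z_i,z_{i+1})$, where
$$v(x,y)=\P\big(T(0,x)<T(0,y)\le1\big),\qquad0<x<y.$$
The terms with $i<a$ have the same form after reflection about $\ell/2$. Let $U(x,y)$ be the supremum of $\sum_jv(y_j,y_{j+1})$ over the partitions $(y_j)$ of $[x,y]$. Since $T(0,\cdot)$ is nondecreasing, $v(x,y')\le v(x,y)+v(y,y')$ for $x<y<y'$. So refining a partition does not decrease the sum, and $U$ is additive over adjacent intervals. We conclude that
\begin{equation}\label{e:PhiU}
\Phi(\ell)=\P(T(0,\ell)\le1)+2\lim_{y\to\infty}U(\ell,y).
\end{equation}
This gives every assertion but \eqref{e:Phi}.

Consider the Brownian motions from $0$, $x$ and $x+\epsilon$ until two of them meet. Their orthogonal projection on the plane perpendicular to $(1,1,1)$ is a planar Brownian motion in a wedge of angle $\pi/3$. Its distances to the two sides are proportional to the two gaps. Let $\alpha$ be the angle of its starting point, measured from the side on which the second gap vanishes. Then $\sin(\pi/3-\alpha)/\sin\alpha=x/\epsilon$, that is, $\tan\alpha=\sqrt3\,\epsilon/(2x+\epsilon)$. The angle is a bounded harmonic function, so the first gap closes first with probability $3\alpha/\pi$. By \eqref{e:erf},
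$$0\le\frac3\pi\arctan\frac{\sqrt3\,\epsilon}{2x+\epsilon}-v(x,x+\epsilon)\le\P(T(x,x+\epsilon)>1)\le C\epsilon.$$
Summing over partitions whose mesh tends to $0$ gives
$$\Big|U(\ell,\ell')-\frac{3\sqrt3}{2\pi}\log\frac{\ell'}\ell\Big|\le C(\ell'-\ell).$$
The first term of \eqref{e:PhiU} is Lipschitz in $\ell$, and \eqref{e:Phi} follows.
\end{proof}

\begin{proposition}\label{p:scaling}
The function $\Phi$ is finite everywhere. If $t\to\infty$ and $L=L(t)$ is an integer with $L/\sqrt t\to\ell\in(0,\infty)$, then
$$\E(\rho_t-L)^+\longrightarrow h\,\Phi(\ell).$$
\end{proposition}
\begin{proof}
Let $t=n^2$, and let $\Gamma$ be the overlap on the right side of \eqref{e:overlap}.

\emph{Lower bound.} Fix a finite sequence $z$ with $z_a=0$ and $z_b=\ell$. Choose sites $x_i$ as in Remark \ref{r:unif}, with $x_a\le0$ and $x_b>L$. Then $\Gamma$ dominates the maximum in Proposition \ref{p:finite}. Taking the supremum over $z$,
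\begin{equation}\label{e:lower}
\liminf_{n\to\infty}\E\Gamma\ge h\,\Phi(\ell).
\end{equation}

\emph{Reduction to a bounded window.} Fix $w>\ell+1$, and put $W=[-wn,wn]$, $I=[-wn,0]$, $I'=(L,wn]$ and $\Gamma'=\Gamma_t(I,I')$. On $\Omega_n$, the pairs $x\le0$, $y>L$ with $|x|\vee y>n^4$ do not contribute to $\Gamma$. Every other pair that is not in $I\times I'$ belongs to
$$[-w'n,-w'n/2)\times(L,w'n]\qquad\text{or}\qquad[-w'n,0]\times(w'n/2,w'n]$$
for some $w'=2^jw\le2n^3$ with $j\ge1$. Apply Lemma \ref{l:apriori}$(i.)$ to each of these products, with $w'$ in place of $w$, $\beta=w'/6$ and $\delta=1$. The corresponding overlap vanishes when $S>t$. Summing over $j$,
\begin{equation}\label{e:window}
\E\Gamma\le\E\Gamma'+Cw^{-2}+\negl.
\end{equation}
Now fix $\beta\in(0,\ell/4)$, and let $S$ be as in Lemma \ref{l:apriori}. The two parts of that lemma with $\delta=1$ show that $\E\Gamma'$ stays bounded. Since $h>0$, \eqref{e:lower} and \eqref{e:window} give $\Phi(\ell)<\infty$. This holds for every $\ell$, so $\Phi$ is continuous by \eqref{e:Phi}.

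\emph{Reduction to finitely many separated lines.} Fix $\delta,\epsilon\in(0,1)$ and an integer $k_0$, and let $s=\delta t$. Let $B\in\F_s$ be the event that $S>s$ and that either $K_s(W)>k_0$, or two different classes of $W$ at time $s$ have positions less than $\epsilon n$ apart. We claim that
\begin{equation}\label{e:bad}
\limsup_{n\to\infty}\P(B)\le C_{w,\delta}\big(k_0^{-1}+k_0^2\sqrt\epsilon\big).
\end{equation}
By Lemma \ref{l:sets}$(i.)$, $\P(K_{s/2}(W)>k_0)\le C_{w,\delta}/k_0$. Suppose that $K_{s/2}(W)\le k_0$ and $S>s/2$. Then $K_s(W)\le k_0$. Restart at $s/2$ each pair of representatives of the classes at that time. If the distance of a pair is at most $\sqrt\epsilon\,n$, Proposition \ref{p:known}$(ii.)$ bounds by $C_\delta\sqrt\epsilon$ the probability that it is inequivalent at time $s$. Otherwise its distance lies in $[\sqrt\epsilon\,n,5wn]$. Proposition \ref{p:bm} and the boundedness of the Gaussian density then bound by $C_\delta\epsilon+o(1)$ the probability that, at time $s$, it is inequivalent and within distance $\epsilon n$. This proves \eqref{e:bad}.

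\emph{Upper bound.} On $\{S>s\}\setminus B$, the classes of $W$ at time $s$ have positions $y_1<\dots<y_k$ in $[-2wn,2wn]$, at least $\epsilon n$ apart, with $k\le k_0$. Let $a$ be the largest index of a class that meets $I$, and $b$ the smallest index of a class that meets $I'$. Both exist by (c). Since $S>s$, we have $y_b-y_a\ge L-2\beta n>0$. Moreover, $\Gamma'$ is at most the overlap between the representatives with index $\le a$ and those with index $\ge b$.

Restart all $k$ representatives at $s$. We have $\varphi_{1-\delta}\le\varphi_1$, and $\Phi$ is nonincreasing. So Proposition \ref{p:finite} and Remark \ref{r:unif} bound the conditional mean of that overlap by $h\Phi(\ell-2\beta)+o(1)$, uniformly. Using Lemma \ref{l:apriori} on $\{S\le s\}$ and on $B$, together with \eqref{e:window} and \eqref{e:bad}, we find
$$\limsup_{n\to\infty}\E\Gamma\le h\,\Phi(\ell-2\beta)+Cw^{-2}+C\delta\,w^{5/2}\beta^{-9/2}+C_{w,\delta}\big(k_0^{-1}+k_0^2\sqrt\epsilon\big)^{1/2}.$$
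Let $\epsilon\to0$, $k_0\to\infty$, $\delta\to0$, $\beta\to0$ and $w\to\infty$, in this order.
\end{proof}

\begin{proof}[Proof of Theorems \ref{t:conv} and \ref{t:tail}]
Apply Proposition \ref{p:transfer} along the times $t,2t,4t,\dots$ and sum the geometric series. This gives $d_{TV}(\omega_m(\xi_t),\omega_m(\xi_{t'}))\le C/\sqrt t$ for all $t'\ge t\ge m\vee1$. So the law of $\omega_m(\xi_t)$ converges in total variation, at the stated rate. The limits are consistent in $m$, and Kolmogorov's extension theorem provides $\xi_\infty$. Writing $G_t(j)=\P(\rho_t>j)$ for $t\le\infty$, we have in particular
\begin{equation}\label{e:G}
|G_t(j)-G_\infty(j)|\le C/\sqrt t.
\end{equation}
The optimality of the rate is proved at the end.

The assertion about $h$ follows from Lemma \ref{l:g} and \eqref{e:inv}. In the rest of the proof we may take $L$ to be an integer.

$(i.)$ Fix $\gamma>1$ and $\ell>0$. Put $L'=\lceil\gamma L\rceil$ and $t=(L/\ell)^2$. By Proposition \ref{p:scaling}, as $L\to\infty$,
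\begin{equation}\label{e:block}
\sum_{j=L}^{L'-1}G_t(j)=\E(\rho_t-L)^+-\E(\rho_t-L')^+\longrightarrow h\big(\Phi(\ell)-\Phi(\gamma\ell)\big).
\end{equation}
By \eqref{e:Phi}, the limit is within $C\gamma\ell$ of $\kappa\log\gamma$. By \eqref{e:G}, replacing $G_t$ by $G_\infty$ changes the sum by at most $C\gamma\ell$. As $\ell$ is arbitrary,
\begin{equation}\label{e:log}
\lim_{L\to\infty}\sum_{j=L}^{\lceil\gamma L\rceil-1}G_\infty(j)=\kappa\log\gamma.
\end{equation}
Since $G_\infty$ is nonincreasing, this implies
$$\frac{\kappa\log\gamma}{\gamma-1}\le\liminf_{L\to\infty}L\,G_\infty(L)\le\limsup_{L\to\infty}L\,G_\infty(L)\le\frac{\kappa\gamma\log\gamma}{\gamma-1}.$$
Letting $\gamma\downarrow1$ proves the first statement. The second follows from \eqref{e:G}.

$(ii.)$ By Proposition \ref{p:scaling} for large $t$, and by \eqref{e:overlap} and \eqref{e:speed} for bounded $t$,
\begin{equation}\label{e:cut}
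\sup_{t\ge0}\E(\rho_t-\lfloor\sqrt t\rfloor)^+<\infty.
\end{equation}
If $t\le L^2/4$, Markov's inequality gives $G_t(L)\le C/L$. If $t>L^2/4$, the same bound follows from $(i.)$ and \eqref{e:G}. Negative values of $\rho_t$ are covered by Proposition \ref{p:known}$(v.)$.

$(iii.)$ By \eqref{e:cut}, Proposition \ref{p:known}$(v.)$, \eqref{e:G} and $(i.)$,
$$\E\rho_t=\sum_{0\le j<\lfloor\sqrt t\rfloor}G_t(j)+O(1)=\sum_{0\le j<\lfloor\sqrt t\rfloor}G_\infty(j)+O(1)=\Big(\frac\kappa2+o(1)\Big)\log t.$$

Finally, by Lemma \ref{l:Phi} we can fix $\ell$ with $h\Phi(\ell)<\kappa\log2$. Let $L=\lfloor\ell\sqrt t\rfloor$. By \eqref{e:log} and the computation in \eqref{e:block}, both with $\gamma=2$,
$$\liminf_{t\to\infty}L\,d_{TV}(\rho_t,\rho_\infty)\ge\lim_{t\to\infty}\sum_{j=L}^{2L-1}\big(G_\infty(j)-G_t(j)\big)\ge\kappa\log2-h\Phi(\ell)>0.$$
This is the last assertion of Theorem \ref{t:conv}.
\end{proof}

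\section{Limit for a perturbed random walk}\label{s:rw}

It remains to prove Lemma \ref{l:g}$(iii.)$. By parts $(i.)$ and $(ii.)$ of that lemma, $g\ge0$ and $|g(z)-z^-|\le C$. With $\tau$ as in Proposition \ref{p:known}$(iv.)$,
$$g_t(z)=\tilde\E^{0,z}\big(g_{t-\tau}(D_\tau);\tau\le t\big)+\tilde\E^{0,z}\big(D_t^-;\tau>t\big).$$
Both integrands are bounded by $C+|z|+M^0_\tau+M^z_\tau$. Letting $t\to\infty$ gives
\begin{equation}\label{e:harm}
g(z)=\sum_w\pi_z(w)\,g(z+w).
\end{equation}
The bound on $\|\pi_z-\pi_\infty\|_{TV}$ and the uniform exponential tails then yield
\begin{equation}\label{e:almost}
\Big|g(z)-\sum_w\pi_\infty(w)\,g(z+w)\Big|\le Ce^{-cz},\qquad z\ge1.
\end{equation}

Let $m\ge1$. Let $(Y_j)$ be a random walk with step law $\pi_\infty$ started from $z>m$, and let $\zeta=\min\{j:Y_j\le m\}$, which is almost surely finite. The expected number of visits to a site $y>m$ before $\zeta$ is at most $C(y-m)$; see \cite[Section 6]{val} or \cite{spi}. Summing over $y$, we get, uniformly in $z>m$,
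\begin{equation}\label{e:green}
\E\sum_{j<\zeta}e^{-cY_j}\le Ce^{-cm},\qquad\P(m-Y_\zeta\ge l)\le Ce^{-cl}.
\end{equation}

\begin{proof}[Proof of Lemma \ref{l:g}$(iii.)$]
By \eqref{e:almost}, \eqref{e:green} and optional stopping,
$$|g(z)-\E g(Y_\zeta)|\le Ce^{-cm}.$$
The descending ladder heights of $Y$ have finite mean, and they are aperiodic because $\pi_\infty(-1)>0$. By the renewal theorem, $Y_\zeta$ converges in law as $z\to\infty$ with $m$ fixed. By \eqref{e:green}, $\E g(Y_\zeta)$ converges as well. So the upper and lower limits of $g(z)$ as $z\to\infty$ differ by at most $Ce^{-cm}$. Since $m$ is arbitrary and $g$ is bounded on the positive integers, $h$ exists and is finite.

We next show that $g(z)>0$ for each $z\ge1$. There are self-avoiding sequences of sites, with steps in the support of $p$, that avoid $z$ and lead from $0$ to arbitrarily large sites $y$. If $R$ does not divide $z$, use steps equal to $R$. Otherwise, take one step $-j$ with $0<j<R$ and $p(j)>0$, and then steps equal to $R$. Such a $j$ exists because $R>1$ and the support of $p$ generates $\Z$.

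With positive probability, the only death marks and outgoing arrows during $[0,1]$, at $z$ and at the sites of the sequence, are the following: for each step in turn, an arrow along the step and then a death mark at the site just left. In that case $\eta^0_1=y$ and $\eta^z_1=z$. With conditional probability at least $\theta^2$, time $1$ is then a renewal time of both sites. Hence $\pi_z(-y)>0$. For large $y$ we have $g(z-y)\ge y-z-C>0$, and \eqref{e:harm} gives $g(z)>0$.

Finally, let $(X_j)$ be the Markov chain started from $z>m$ whose step from a site $x$ has law $\pi_x$. Couple its steps optimally with those of $Y$ for as long as the two agree. By \eqref{e:green}, with probability at least $1-Ce^{-cm}$ they agree up to time $\zeta$ and $Y_\zeta\in[1,m]$. Fix $m$ so that this probability is at least $1/2$. By \eqref{e:harm}, $g(X_j)$ is a nonnegative martingale. Therefore
$$g(z)\ge\tfrac12\min_{1\le x\le m}g(x)>0\qquad\text{for all }z>m,$$
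and so $h>0$.
\end{proof}

\end{document}
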